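\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{problem}{Problem}
\newtheorem{note}{Note}
\numberwithin{equation}{section}

\begin{document}

\title[Weights of highest weight modules, by rank-1 theory]{Weights of highest weight modules over Borcherds--Kac--Moody algebras, by rank-1 theory}
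\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex Borcherds--Kac--Moody Lie algebra, and let $V$ be a highest weight $\g$-module with arbitrary highest weight $\lambda$. Pal and Teja [arXiv:2505.08102] obtained a Weyl-orbit formula for the weights of $V$ when its holes are nice, a class that includes all simple and all parabolic Verma modules. We give a short, self-contained proof of their theorem in full. It has two ingredients: 1) one rank-1 identity, applied to $V$, to $U(\g)$ and to their duals; 2) a descent towards a prescribed weight $\mu$, always along a simple root that lags furthest behind the segment from $\lambda$ to $\mu$. Their formula for the weights of integrable modules in terms of simple modules is then deduced.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field is $\mathbb{C}$. Let $A=(A_{ij})_{i,j\in\I}$ be a Borcherds--Kac--Moody (BKM) Cartan matrix. Thus $A$ is real, and for $i\neq j$:
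\begin{center}
i) $A_{ii}=2$ or $A_{ii}\leq 0$;\quad ii) $A_{ij}\leq 0$;\quad iii) $A_{ij}=0\iff A_{ji}=0$;\quad iv) $A_{ij}\in\Z$ if $A_{ii}=2$.
\end{center}
Symmetrizability is not assumed.

\begin{definition}
A node $i$ is \emph{real} if $A_{ii}=2$, and \emph{imaginary} otherwise. The real nodes form the set $\I^+$. Distinct nodes $i,j$ are \emph{adjacent} if $A_{ij}\neq 0$, and connected components refer to this graph. A set of nodes is \emph{independent} if no two of them are adjacent.
\end{definition}

Let $\g=\g(A)=\mathfrak{n}^-\oplus\h\oplus\mathfrak{n}^+$ be the BKM Lie algebra of $A$ \cite{Bor}. It has Chevalley generators $e_i,f_i$ with $[e_i,f_j]=\delta_{ij}\alpha_i^\vee$, and linearly independent simple roots $\alpha_j\in\h^*$ with $\alpha_j(\alpha_i^\vee)=A_{ij}$. For $i\neq j$ we have the Serre relations
\begin{equation}\label{serre}
[e_i,e_j]=[f_i,f_j]=0\ \text{ if }A_{ij}=0,\qquad (\ad f_i)^{1-A_{ij}}f_j=0\ \text{ if }i\in\I^+.
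\end{equation}
For $S\subseteq\I^+$, the reflections $s_i$ with $i\in S$ generate a group $W_S$. Throughout, $V\neq 0$ is a highest weight $\g$-module, generated by a highest weight vector $v$ of weight $\lambda\in\h^*$. Its set of weights is $\wt V$, and its simple quotient is $L(\lambda)$.

Over Kac--Moody algebras, the weights of an integrable $L(\lambda)$ are the Weyl conjugates of the dominant weights that are non-degenerate with respect to $\lambda$ \cite[Proposition 11.2]{Kac}. Khare \cite{Kh} and Dhillon--Khare \cite{DK} found $\wt L(\lambda)$ for all $\lambda$. Khare--Teja \cite{KT} found $\wt V$ for all $V$, in terms of certain lost weights called holes. Pal and Teja \cite{PT} carried holes over to BKM algebras. Their main weight-formula, Theorem \ref{A} below, extends the Weyl-orbit description to every $V$ with nice holes.

\begin{note}\label{old}
The proof in \cite{PT} has three layers.
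1) Several freeness results for $\wt V$ \cite[Lemma 4.6, Proposition 4.8, Lemma 5.4]{PT}, which draw on arguments from \cite{DK,KT}.
2) A Minkowski difference formula \cite[Proposition 5.5]{PT}, which follows \cite{Te} and uses a partial sum property of roots.
3) A five-step analysis of a minimal counterexample, in which $\g$ and $V$ also vary. It uses the division of generalized Cartan matrices into finite, affine and indefinite types, and it builds auxiliary quotient modules over subalgebras.
\end{note}

\begin{problem}
Can the Weyl-orbit formula be proved directly, for one fixed $V$, from rank-1 theory alone?
\end{problem}

We show that it can. To reach a candidate weight $\mu$, we first subtract from $\lambda$ all the required real simple roots in the non-integrable directions. Since this is done at the start, no Minkowski difference formula is needed. After that we always subtract a simple root of which the \emph{smallest proportion} has been subtracted so far. A single identity, \eqref{key}, shows that this step stays inside $\wt V$ in the integrable directions, and it replaces layer 3) of Note \ref{old}. Beyond basic facts about $\g$ and highest weight modules, the only outside input is the theory of finite-dimensional $\mathfrak{sl}_2$-modules.

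\section{Elements of the proof in the Borcherds case}\label{elements}

The first element is the usual rank-1 computation, which is the same for all types of nodes.

\begin{lemma}\label{rank1}
Let $u$ be a vector in any $\g$-module, with $e_iu=0$ and $\alpha_i^\vee u=au$. For $n\geq 1$,
\begin{align}
e_if_i^nu&=n\Big(a-(n-1)\frac{A_{ii}}{2}\Big)f_i^{n-1}u,\label{one}\\
e_i^nf_i^nu&=p_{i,n}(a)\,u,\qquad\text{where}\quad p_{i,n}(a):=n!\prod_{m=0}^{n-1}\Big(a-m\frac{A_{ii}}{2}\Big).\label{all}
\end{align}
\end{lemma}

\begin{proof}
We have $e_if_i^nu=\sum_{m=0}^{n-1}f_i^{n-1-m}\alpha_i^\vee f_i^mu=\sum_{m=0}^{n-1}(a-mA_{ii})f_i^{n-1}u$. This is \eqref{one}, and iterating it gives \eqref{all}.
\end{proof}

Let $Q^+=\sum_i\Z_{\geq0}\alpha_i$, and write $\nu\preceq\nu'$ when $\nu'-\nu\in Q^+$. For $\gamma\in Q^+$, let $\gamma_i$ be the coefficient of $\alpha_i$, and let $\supp\gamma=\{i\mid\gamma_i\neq0\}$. We record weights by their depth below $\lambda$:
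\[
D:=\{\gamma\in Q^+\mid \lambda-\gamma\in\wt V\}.
\]
A \emph{word of content $\gamma$} is a product of the $f_i$ in $U(\g)$ in which each $f_i$ occurs $\gamma_i$ times. Thus $\gamma\in D$ if and only if $Xv\neq0$ for some such word $X$.

\begin{observation}\label{down}
Let $\sigma\in Q^+$ have independent support. By \eqref{serre}, all words of content $\sigma$ equal $f^\sigma:=\prod_if_i^{\sigma_i}$. So $\sigma\in D$ if and only if $f^\sigma v\neq0$, and in that case every $\tau$ with $0\preceq\tau\preceq\sigma$ lies in $D$.
\end{observation}

\begin{definition}[\cite{KT,PT}]\label{holes}\
\begin{itemize}
\item[(a)] The \emph{integrability} of $V$ is $I_V:=\{i\in\I^+\mid\lambda(\alpha_i^\vee)\in\Z_{\geq0},\ f_i^{\lambda(\alpha_i^\vee)+1}v=0\}$.
\item[(b)] Call $\tau\in Q^+$ \emph{admissible} if $\supp\tau$ is independent and $\lambda(\alpha_i^\vee)=(\tau_i-1)\frac{A_{ii}}{2}$ for all $i\in\supp\tau$. A \emph{hole} of $V$ is an admissible $\tau$ with $f^\tau v=0$.
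\item[(c)] $V$ has \emph{nice holes} if the support of each $\preceq$-minimal hole either consists of imaginary nodes or is a single real node.
\end{itemize}
\end{definition}

The hole written $(H,m_H)$ in \cite[Definition 3.1]{PT} is $\tau=\sum_{h\in H}m_H(h)\alpha_h$ here. Zero exponents are allowed there when $A_{hh}=0$, but they do not occur in minimal holes.

\section{Main results}

\subsection{Weights of highest weight modules with nice holes}

\begin{thmx}[Pal--Teja {\cite[Theorem A]{PT}}]\label{A}
Let $\g$ be any BKM Lie algebra and $\lambda\in\h^*$. If $V$ has nice holes, then
\begin{equation}\label{formula}
\wt V=W_{I_V}\big\{\mu\preceq\lambda\ \big|\ \mu\text{ satisfies \textup{(C1)} and \textup{(C2)}}\big\}.
\end{equation}
\begin{itemize}
\item[(C1)] $\mu(\alpha_i^\vee)\in\Z_{\geq0}$ for all $i\in I_V$.
\item[(C2)] Put $\beta=\lambda-\mu$, and let $J_1,\dots,J_r$ be the connected components of $J=\supp\beta$. For some choice of nodes $j_k\in J_k$, we have $\lambda-\beta'\in\wt V$, where
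\[
\beta':=\sum_{k\,:\,|J_k|=1}\beta_{j_k}\alpha_{j_k}+\sum_{k\,:\,|J_k|>1}\alpha_{j_k}.
\]
\end{itemize}
\end{thmx}

The support of $\beta'$ is independent, and (C2) holds trivially for $\mu=\lambda$. For simple modules the conditions become numerical; compare \cite[Corollary 3.4]{PT}.

\begin{cor}\label{simple}
For every $\lambda\in\h^*$, the module $L(\lambda)$ has nice holes, and $I_{L(\lambda)}=\{i\in\I^+\mid\lambda(\alpha_i^\vee)\in\Z_{\geq0}\}$. For this module, \textup{(C2)} holds if and only if:
\begin{itemize}
\item[(i)] each $J_k$ with $|J_k|>1$ contains a node $j$ with $\lambda(\alpha_j^\vee)\neq0$; and
\item[(ii)] $\lambda(\alpha_j^\vee)\notin\frac{A_{jj}}{2}\{0,1,\dots,\beta_j-1\}$ whenever $J_k=\{j\}$.
\end{itemize}
\end{cor}

The second weight-formula of \cite{PT} follows from these two statements.

\begin{thmx}[Pal--Teja {\cite[Theorem B]{PT}}]\label{B}
Suppose $V$ is integrable, that is, $I_V=\I^+$. Then $\wt V$ is the union of the sets $\wt L(\lambda-\tau)$ over all admissible $\tau$ that are not holes of $V$, including $\tau=0$.
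\end{thmx}

\begin{note}
The following ideas are taken from earlier work.
1) The inclusion $\subseteq$ in \eqref{formula} is proved as in \cite[Lemma 5.3]{PT}.
2) Looking at a weight closest to $\mu$ from above goes back to \cite[Proposition 11.2]{Kac}, and is also done in \cite{PT}.
3) Lemma \ref{strings}(b) is \cite[Lemma 4.3]{PT}. It is obtained there from a recursion for the adjoint action; we dualize, which turns that recursion into a case of \eqref{all}.
4) In Lemma \ref{free} we remove the smaller of two adjacent coefficients. This comes from the proofs that a module without holes has all the weights of the Verma module; see \cite{KT,Te} and \cite[Proposition 4.8]{PT}.
5) Comparing two vectors through the least ratio of their coordinates is a standard device of Perron--Frobenius theory.

What we contribute is the choice of the starting weight, and the use of 5) to treat real and imaginary nodes in a single step. The character formulas of \cite{PT} are a separate topic and are not considered here.
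\end{note}

\subsection{Organization of the paper}
Section \ref{prelim} proves two lemmas that produce weights. Subsection \ref{proofA} proves Theorem \ref{A}. Subsection \ref{proofB} deduces Corollary \ref{simple} and Theorem \ref{B}.

\section{Preliminaries on root strings and freeness in weight-sets}\label{prelim}

\subsection{Moving down root strings}
This lemma holds for every $V$, whatever its holes.

\begin{lemma}\label{strings}
Let $\gamma\in D$ and $i\in\I$.
\begin{itemize}
\item[(a)] If $i$ is real and $(\lambda-\gamma)(\alpha_i^\vee)>0$, then $\gamma+\alpha_i\in D$.
\item[(b)] If $i$ is imaginary and adjacent to a node of $\supp\gamma$, then $\gamma+\alpha_i\in D$.
\item[(c)] If $i$ is real and $\gamma_i=0$, then $\gamma+n\alpha_i\in D$ for all integers $1\leq n\leq-\gamma(\alpha_i^\vee)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $e,f,h$ for $e_i,f_i,\alpha_i^\vee$, and fix a word $X$ of content $\gamma$ with $Xv\neq0$. We regard $U(\g)$ as a module under the adjoint action. The three parts are \eqref{all} in the modules $V^*$, $U(\g)^*$ and $U(\g)$, respectively.

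For (a) and (b), suppose that $V_{\lambda-\gamma-\alpha_i}=0$. Choose $\xi\in V^*$ with $\xi(Xv)=1$ that vanishes on all weight spaces other than $V_{\lambda-\gamma}$. Then $\xi$ vanishes on $eV$. So $e\xi=0$, and $h\xi=a\xi$ with $a=-(\lambda-\gamma)(h)$.

(a) For $n>\gamma_i$ we have $e^nXv=0$, so
\[
p_{i,n}(a)=(e^nf^n\xi)(Xv)=\xi(f^ne^nXv)=0.
\]
This is impossible, since $a<0$ and the zeros of $p_{i,n}$ are $0,1,\dots,n-1$.

(b) Define $\varphi\in U(\g)^*$ by $\varphi(Y)=\xi(Yv)$. Then $\varphi([e,Y])=\xi(eYv)=0$ and $\varphi([h,Y])=-\gamma(h)\varphi(Y)$. That is, $e\varphi=0$ and $h\varphi=\gamma(h)\varphi$. Take $n=2\gamma_i+1$. Since $(\ad e)^3f=0$, and $[e,f_j]=0$ for $j\neq i$, the Leibniz rule gives $(\ad e)^nX=0$. So
\[
p_{i,n}(\gamma(h))=(e^nf^n\varphi)(X)=\varphi\big((\ad f)^n(\ad e)^nX\big)=0.
\]
As $A_{ii}\leq0$, the least zero of $p_{i,n}$ is $\gamma_iA_{ii}$. But $\gamma(h)=\gamma_iA_{ii}+\sum_{j\neq i}\gamma_jA_{ij}<\gamma_iA_{ii}$ by the adjacency hypothesis, a contradiction.

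(c) Here $[e,X]=0$ and $[h,X]=bX$, where $b=-\gamma(h)\geq n$. Put $Y=(\ad f)^nX$. Since $ev=0$,
\[
e^nYv=\big((\ad e)^nY\big)v=p_{i,n}(b)\,Xv\neq0.
\]
Hence $Yv$ is a nonzero vector of weight $\lambda-\gamma-n\alpha_i$.
\end{proof}

\subsection{Freeness in the non-integrable real directions}
Put $F:=\I^+\setminus I_V$. The next lemma is the only place where the proof of Theorem \ref{A} uses niceness.

\begin{lemma}\label{free}
Suppose $V$ has nice holes. Let $\sigma\in D$ have independent support, and let $\theta\in Q^+$ be supported in $F$. If no node of $\supp\theta$ lies in $\supp\sigma$ or is adjacent to a node of it, then $\sigma+\theta\in D$.
\end{lemma}

\begin{proof}
We induct on $|\supp\theta|$. Suppose first that $\supp\theta$ contains adjacent nodes $i,j$, say with $\theta_i\leq\theta_j$. By induction, $\gamma:=\sigma+\theta-\theta_i\alpha_i\in D$. We have $\gamma_i=0$. Since $i$ is real, $A_{ij}\leq-1$, so $-\gamma(\alpha_i^\vee)\geq\theta_j\geq\theta_i$. Lemma \ref{strings}(c) gives $\sigma+\theta\in D$.

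Otherwise $\sigma+\theta$ has independent support. Suppose it is not in $D$, and take a minimal $\tau\in Q^+\setminus D$ with $\tau\preceq\sigma+\theta$. For $i\in\supp\tau$, equation \eqref{one} with $u=f^{\tau-\tau_i\alpha_i}v$ gives
\[
0=e_if^\tau v=\tau_i\Big(\lambda(\alpha_i^\vee)-(\tau_i-1)\frac{A_{ii}}{2}\Big)f^{\tau-\alpha_i}v,
\]
and $f^{\tau-\alpha_i}v\neq0$ by minimality. So $\tau$ is admissible, and is therefore a minimal hole. By niceness, $\supp\tau$ consists of imaginary nodes or of one real node, which then lies in $I_V$. In both cases it misses $F$. Hence $\tau\preceq\sigma$, which contradicts Observation \ref{down}.
\end{proof}

\section{Theorems \ref{A} \& \ref{B}: Proofs of the weight-formulas}

\subsection{The Weyl-orbit formula}\label{proofA}

\begin{proof}[{\bf Proof of Theorem \ref{A}}]
\underline{Step 1}. \emph{The set $\wt V$ is $W_{I_V}$-stable, and the inclusion $\subseteq$ holds in \eqref{formula}.}

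Let $i\in I_V$. A power of $f_i$ kills $v$, and $\ad f_i$ is locally nilpotent on $U(\mathfrak{n}^-)$ by \eqref{serre}. So $f_i$ is locally nilpotent on $V$, as is $e_i$. Each weight vector thus generates a finite-dimensional module over the copy of $\mathfrak{sl}_2$ at $i$, and hence $s_i$ preserves $\wt V$.

In a given $W_{I_V}$-orbit in $\wt V$, choose $\mu=\lambda-\beta$ with $\sum_j\beta_j$ least. For $i\in I_V$ the number $\mu(\alpha_i^\vee)$ is an integer, and comparing $\mu$ with $s_i\mu$ shows that it is non-negative. This is (C1).

Next take a word $X$ of content $\beta$ with $Xv\neq0$, and let $f_{j_k}$ be its rightmost letter from $J_k$. Letters from different components commute, so $X=Yf^{\beta'}$ for some word $Y$. Thus $f^{\beta'}v\neq0$, which is (C2).

\smallskip
By $W_{I_V}$-stability, it remains to fix $\mu=\lambda-\beta$ satisfying (C1) and (C2), and to show that $\beta\in D$.

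\smallskip\noindent
\underline{Step 2}. \emph{The starting weight.}

Let $\theta=\sum_{j\in F}\beta_j\alpha_j$, and let $\sigma$ be the part of $\beta'$ supported on the components $J_k$ that miss $F$. Then $\sigma\in D$ by Observation \ref{down}. The supports of $\sigma$ and $\theta$ lie in different components of $J$, so $\sigma+\theta\in D$ by Lemma \ref{free}. We may therefore choose a maximal $\gamma\in D$ subject to
\[
\sigma+\theta\ \preceq\ \gamma\ \preceq\ \beta.
\]
By construction, $\gamma_j=\beta_j$ if $j\in F$, and also if $\{j\}$ is a component of $J$.

\smallskip\noindent
\underline{Step 3}. \emph{We have $\gamma=\beta$.}

Suppose not, and put
\[
t:=\min_{j\in J}\frac{\gamma_j}{\beta_j}\in[0,1),\qquad T:=\{j\in J\mid\gamma_j=t\beta_j\}.
\]
Fix a component $J_k$ that meets $T$. By Step 2, $T$ misses $F$ and $|J_k|>1$. We choose a node $i\in T$ as follows.
\begin{itemize}
\item[(I)] If $J_k\not\subseteq T$, connectedness gives $i\in J_k\cap T$ adjacent to some $l\in J_k\setminus T$. Then $\gamma_l>t\beta_l\geq0$.
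\item[(II)] If $J_k\subseteq T$, take $i=j_k$. Now $J_k$ misses $F$, so $\sigma_i=1$. This gives $f_iv\neq0$ by Observation \ref{down}. It also gives $t=\gamma_i/\beta_i>0$, so that $J_k\subseteq\supp\gamma$.
\end{itemize}
In both cases $i$ is adjacent to a node of $\supp\gamma$. If $i$ is imaginary, then $\gamma+\alpha_i\in D$ by Lemma \ref{strings}(b).

If $i$ is real, then $i\in I_V$, because $T$ misses $F$. Evaluate $\lambda-\gamma=(1-t)\lambda+t\mu-(\gamma-t\beta)$ at $\alpha_i^\vee$. Since $\gamma_i=t\beta_i$, the diagonal term drops out:
\begin{equation}\label{key}
(\lambda-\gamma)(\alpha_i^\vee)=(1-t)\,\lambda(\alpha_i^\vee)+t\,\mu(\alpha_i^\vee)+\sum_{j\in J\setminus\{i\}}|A_{ij}|\,(\gamma_j-t\beta_j).
\end{equation}
All terms on the right are non-negative, by $i\in I_V$, by (C1) and by the choice of $t$. In case (I) the term $j=l$ is positive. In case (II) the first term is positive, since $i\in I_V$ and $f_iv\neq0$ force $\lambda(\alpha_i^\vee)\geq1$. So again $\gamma+\alpha_i\in D$, now by Lemma \ref{strings}(a).

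As $\gamma_i<\beta_i$, this contradicts the maximality of $\gamma$. Hence $\beta=\gamma\in D$.
\end{proof}

\subsection{Simple modules and integrable modules}\label{proofB}
By \eqref{one}, every $e_i$ kills $f^\tau v$ when $\tau$ is admissible. We use this in both proofs below.

\begin{proof}[{\bf Proof of Corollary \ref{simple}}]
By simplicity, every nonzero admissible $\tau$ is a hole of $L(\lambda)$. So each minimal hole is supported on one node, and $I_{L(\lambda)}$ is as stated.

Every nonzero weight vector of $L(\lambda)$ can be raised to $v$ by $U(\mathfrak{n}^+)$. As $\supp\beta'$ is independent, it follows that $f^{\beta'}v\neq0$ if and only if
\[
\Big(\prod_{j\in\supp\beta'}e_j^{\beta'_j}\Big)f^{\beta'}v=\prod_{j\in\supp\beta'}p_{j,\beta'_j}\big(\lambda(\alpha_j^\vee)\big)\,v\neq0.
\]
This holds for some choice of the nodes $j_k$ exactly when (i) and (ii) hold.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{B}}]
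Let $\tau$ be admissible and not a hole. Then $f^\tau v$ generates a submodule of $V$ with quotient $L(\lambda-\tau)$, so $\wt L(\lambda-\tau)\subseteq\wt V$.

An admissible element whose support contains a real node $i$ lies above the hole $(\lambda(\alpha_i^\vee)+1)\alpha_i$. So $V$ has nice holes. Also, each $\tau$ as above is supported on imaginary nodes, which gives $I_{L(\lambda-\tau)}=\I^+$. By Theorem \ref{A} and Weyl group stability, it suffices to place each $\mu=\lambda-\beta$ satisfying (C1) and (C2) for $V$ in some $\wt L(\lambda-\tau)$.

Define $\tau\preceq\beta'$ on each component $J_k$ as follows.
\begin{itemize}
\item[1)] If $J_k=\{j\}$, take the largest $\tau_j\in\{0,\dots,\beta_j\}$ such that $\tau_j\alpha_j$ is admissible.
\item[2)] If $|J_k|>1$ and $\lambda(\alpha_j^\vee)\neq0$ for some $j\in J_k$, take $0$.
\item[3)] If $|J_k|>1$ and $\lambda(\alpha_j^\vee)=0$ for all $j\in J_k$, take $\alpha_{j_k}$.
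\end{itemize}
Then $\tau$ is admissible, and it is not a hole by Observation \ref{down}. Put $\nu=\lambda-\tau$. We check (i) and (ii) of Corollary \ref{simple} with $\nu$ and $\beta-\tau$ in place of $\lambda$ and $\beta$. This can be done on each $J_k$ separately, and in case 2) it is immediate.

In case 1), suppose that $\nu(\alpha_j^\vee)=m\frac{A_{jj}}{2}$ for an integer $0\leq m<\beta_j-\tau_j$. Then $\lambda(\alpha_j^\vee)=(m+2\tau_j)\frac{A_{jj}}{2}$. If $\tau_j=0$ or $A_{jj}=0$, then $(\tau_j+m+1)\alpha_j$ is admissible, against the choice of $\tau_j$. Otherwise the admissibility of $\tau$ gives $\tau_j-1=m+2\tau_j$, which is absurd.

In case 3), each component $K$ of $J_k\cap\supp(\beta-\tau)$ contains a node $l$ adjacent to $j_k$, and $\nu(\alpha_l^\vee)=-A_{lj_k}>0$. This gives (i), and it gives (ii) when $K=\{l\}$ with $l$ imaginary. If $K=\{l\}$ with $l$ real, then $\nu(\alpha_l^\vee)=\mu(\alpha_l^\vee)+2\beta_l\geq\beta_l$ by (C1), so (ii) holds again.

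Theorem \ref{A} applied to $L(\nu)$ now yields $\mu\in\wt L(\nu)$.
\end{proof}

\end{document}
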